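# Steady plane flow past an obstacle at arbitrary Reynolds number: fluids with a density contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary Navier–Stokes equations for an incompressible fluid of variable density outside a plane obstacle, with the no-slip condition and a prescribed velocity $u_\infty\neq0$ at infinity. The density is a given function of the stream function, and no gravity or other force is present. We prove that the problem has a solution for every obstacle and at every Reynolds number, provided that the density takes two different constant values on the two sides of the stream. The difference may be arbitrarily small, and no symmetry is assumed. The solution is a limit of flows in widening channels. The main step is to show that these flows cannot develop eddies of unbounded size, because Bernoulli's law forces the speed to be constant along the interface between the two densities. For constant density, the same question is Leray's problem of 1933, which remains open.

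## 1 Introduction

This paper deals with the stationary equations of a viscous incompressible fluid of variable density,

$$
\begin{aligned}
\rho\,u\cdot\nabla u&=\mu\Delta u-\nabla p,\\
\nabla\cdot u&=0,\qquad \nabla\cdot(\rho u)=0,\\
u|_{\partial\Omega}&=0,\\
\lim_{|z|\to\infty}u(z)&=u_\infty\ne0,
\end{aligned}\tag{1.1}
$$

in a connected exterior domain $\Omega=\mathbb R^2\setminus K$. Points are written $z=(x,y)$. The obstacle $K$ is the closure of a bounded open set with $C^2$ boundary, and $0\in K$. The velocity has a stream function $\psi$, and the density is constant along streamlines. Following Frolov [8], we prescribe it through a profile $\eta$:

$$
u=\nabla^\perp\psi\equiv(\partial_y\psi,-\partial_x\psi),\qquad \psi(0)=0,\qquad \rho=\eta(\psi).\tag{1.2}
$$

For constant $\eta$, (1.1) is the problem of plane flow past a body studied by Leray [15]. By solving it in larger and larger discs, he obtained a solution of the differential equations with finite Dirichlet integral. In the plane this integral does not control the value of a function at infinity, so the last condition in (1.1) may be lost in the limit.

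Finn and Smith [7] solved the problem at small Reynolds number by perturbing the Oseen system. After the work of Gilbarg and Weinberger [10] and Amick [1], Korobkov, Pileckas and Russo proved that Leray's solution has a limit at infinity [12] and is not identically zero [13]. This limit is known to equal $u_\infty$ at small Reynolds number (Korobkov and Ren [14]), and more generally when the Dirichlet integrals of the approximations have upper limit below $8\pi|u_\infty|^2$ (Zhang [19]). Existence at arbitrary Reynolds number is open.

For variable density, solutions of the form (1.2) were constructed in bounded domains by Frolov [8] and Santos [17], and in domains with channel-like ends by Ammar Khodja and Santos [2]. He and Liao [11] allowed variable viscosity and also obtained weak solutions in exterior domains by Leray's method, which meets the same difficulty at infinity. To our knowledge, there is no profile $\eta$ bounded away from zero for which (1.1) was known to be solvable at all Reynolds numbers.

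We prove that (1.1)–(1.2) is solvable at every Reynolds number whenever

$$
\eta(s)=\rho_\pm\quad\text{for large }\pm s,\qquad \rho_\pm>0,\qquad \rho_+\ne\rho_- .\tag{1.3}
$$

The simplest example is a stream of two immiscible fluids of equal viscosity and different densities, without surface tension.

The role of (1.3) can be described as follows. If the approximations differ from $u_\infty$ on very large discs, rescaling produces a steady Euler flow with finite Dirichlet integral. For constant density, such a flow need not be uniform. An example is Sadovskii's pair of touching vortex patches [16, 4], which is attached to the dividing streamline at two stagnation points. Under (1.3), the dividing streamline separates two densities. Neither the pressure nor the velocity jumps across it, and Bernoulli's law on the two sides gives

$$
p+\tfrac12\rho_+|u|^2=b_+,\qquad p+\tfrac12\rho_-|u|^2=b_- .\tag{1.4}
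$$

Thus $|u|$ is constant on this line. It has no stagnation point, and no eddy can be attached to it. Eddies elsewhere are excluded by viscosity.

Several of our tools come from earlier work. Rescaling to an Euler flow is the method of [14, 19]. The identity for closed streamlines in Section 4 is the one behind the Prandtl–Batchelor theorem [3]. Section 3 adapts the enstrophy flux estimate of Sun and Zhang [18] and Zhang [19, Lemma 2.3], and its use in [19] to compare circle means. There the streamwise velocity is assumed pointwise positive, whereas here it is controlled only in the mean. The new ingredients are the use of (1.4) and the exclusion of large eddies without any smallness of the energy.

Our estimates are not uniform as $\rho_+-\rho_-\to0$, and we do not solve the constant density problem.

### 1.1 Reformulation of the problem

A rotation and a change of units reduce (1.1) to $\mu=1$ and $u_\infty=e\equiv(1,0)$. The Reynolds number is then carried by the size of $K$, which is arbitrary, and (1.3) is preserved.

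We approximate the plane by channels $\Sigma_L=\{|y|<L\}$ whose walls move with velocity $e$, and extend the velocity by $0$ in $K$ and by $e$ outside $\Sigma_L$. In a channel, Poincaré's inequality enforces the condition at infinity. We have to keep this information as $L\to\infty$.

The following remark will be used repeatedly. If $\psi\in H^2_{\rm loc}$ and $a$ is a bounded Borel function with primitive $A$, then

$$
a(\psi)\nabla^\perp\psi=\nabla^\perp A(\psi)\quad\text{is divergence free.}\tag{1.5}
$$

In particular, (1.2) implies $\nabla\cdot(\rho u)=0$.

### 1.2 Definitions

We write $B(z,r)$ for an open disc and $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$. Integrals without a domain are over $\mathbb R^2$.

**Definition 1.1.** A *profile with contrast* is a bounded Borel function $\eta:\mathbb R\to[0,\infty)$ such that $\eta(s)=\rho_\pm$ for $\pm s>s_0$, where $s_0\geq0$, $\rho_\pm>0$ and $\rho_+\neq\rho_-$.

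**Definition 1.2.** A *flow* is a divergence free field $u\in H^1_{\rm loc}(\mathbb R^2)$ with $u=0$ on $K$ and $\|\nabla u\|<\infty$. Its stream function and density are given by (1.2). It is a *weak solution* in an open set $G\subset\Omega$ if

$$
T(u,\xi)\equiv\int\nabla u:\nabla\xi+(\rho\,u\cdot\nabla u)\cdot\xi=0\tag{1.6}
$$

for all divergence free $\xi\in C_c^\infty(G)$. It is a *channel flow* if, for some $L$ with $K\subset\Sigma_L$, it is a weak solution in $\Sigma_L\setminus K$ and equals $e$ outside $\Sigma_L$.

A channel flow satisfies $u-e\in H^1(\mathbb R^2)$. Since $\rho u\cdot\nabla u\in L^{3/2}_{\rm loc}$, it has a pressure that is locally square integrable up to $\partial K$. Hence (1.6) also holds for every divergence free $\xi\in H^1(\mathbb R^2)$ that has compact support in $\Sigma_L$ and vanishes on $K$.

**Definition 1.3.** A field $u$ is *$\delta$-uniform above the scale $R$* if

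$$
\frac1{\pi r^2}\int_{B(z,r)}|u-e|^2\le\delta^2\qquad\text{for all }z\in\mathbb R^2\text{ and all }r\ge R .
$$

### 1.3 Main results

**Theorem 1.4.** *For every obstacle $K$ and every profile with contrast, there is a flow $u$ which is a weak solution in $\Omega$, is continuous in $\Omega$, and satisfies*

$$
\lim_{R\to\infty}\ \sup_{|z|\ge R}|u(z)-e|=0 .
$$

*For each $\epsilon>0$, its density equals $\rho_\pm$ at all sufficiently distant points of the sector $\pm y\ge\epsilon|z|$. If $\eta$ is smooth, the solution is smooth in $\Omega$.*

The theorem follows from two statements on channel flows. The first is classical in nature.

**Proposition 1.5.** *There is a constant $M$, depending only on $K$ and $\sup\eta$, such that for all large $L$ there is a channel flow in $\Sigma_L$ with $\|\nabla u\|\le M$.*

The second is the core of the paper.

**Theorem 1.6.** *Fix $K$, a profile with contrast, and $M>0$. For every $\delta>0$ there is an $R$ such that every channel flow with $\|\nabla u\|\le M$ is $\delta$-uniform above the scale $R$, whatever the width of the channel.*

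The contrast can be made as weak and as remote as one wishes.

**Corollary 1.7.** *For every obstacle, every Reynolds number and all $\epsilon,R>0$, problem (1.1) has a solution, smooth in $\Omega$ and with finite Dirichlet integral, such that $1\le\rho\le1+\epsilon$ everywhere and $\rho=1$ in $B(0,R)$.*

### 1.4 Structure of the paper

Proposition 1.5 is proved in Section 2. Theorem 1.6 is proved by contradiction in the next three sections. In Section 3 we rescale the largest disc on which uniformity fails and estimate the vorticity. In Section 4 we show that the limiting vorticity is locally constant away from at most three levels of the stream function. Section 5 treats these levels, and is the only place where $\rho_+\ne\rho_-$ is used. Theorem 1.4 and Corollary 1.7 are deduced in Section 6. Some Sobolev estimates are collected in Appendix A.

## 2 Channel flows

We begin with a compactness property.

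**Lemma 2.1.** *Every sequence of flows $u_k$ with $\|\nabla u_k\|$ bounded has a subsequence converging weakly in $H^1_{\rm loc}$ to a flow $u$. Along any such subsequence, $T(u_k,\xi)\to T(u,\xi)$ for all $\xi\in C_c^\infty(\mathbb R^2)$.*

*Proof.* Since $u_k=0$ on $K$, the sequence is bounded in $H^1_{\rm loc}$. Weak convergence in this space implies that $u_k\to u$ in $L^2_{\rm loc}$ and that $\psi_k\to\psi$ locally uniformly. By (1.5), $\rho_ku_k\rightharpoonup\rho u$ in $L^2_{\rm loc}$. The nonlinear term in (1.6) equals $-\int(\rho_ku_k\cdot\nabla\xi)\cdot u_k$, so it converges. ∎

*Proof of Proposition 1.5.* Let $d={\rm dist}(\cdot,K)$. For $\epsilon>0$, Hopf's construction [9, Section III.6] gives a $C^2$ function $\chi$, equal to $1$ near $K$ and to $0$ for $d\geq1$, with $|\nabla\chi|\le\epsilon/d$ and $|\nabla^2\chi|\le\epsilon/d^2$. The field $a=\nabla^\perp((1-\chi)y)$ vanishes near $K$, equals $e$ for $d\ge1$, and satisfies $|\nabla a|\le C\epsilon/d^2$. By Hardy's inequality we can fix $\epsilon$ so that

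$$
(\sup\eta)\int|\nabla a|\,|w|^2\le\tfrac12\|\nabla w\|^2\qquad\text{for all }w\in C_c^\infty(\Omega).
$$

Take $L$ with $\{d\le1\}\subset\Sigma_L$. Let $w\in C_c^\infty(\Sigma_L\setminus K)$ be divergence free and put $u=a+w$. By (1.5), $\int(\rho u\cdot\nabla w)\cdot w=0$. Therefore

$$
T(a+w,w)=\|\nabla w\|^2+\int\nabla a:\nabla w+\int(\rho u\cdot\nabla a)\cdot w\ \ge\ \tfrac12\|\nabla w\|^2-C\|\nabla w\|,
$$

where $C$ depends only on $K$ and $\sup\eta$.

Choose increasing finite dimensional spaces $V_k$ of such fields $w$, with union dense among them in the $H^1$ norm. By Lemma 2.1 and Brouwer's theorem, there are $w_k\in V_k$ with $\|\nabla w_k\|\le2C$ and $T(a+w_k,\xi)=0$ for all $\xi\in V_k$. A weak limit $u$ of $a+w_k$ equals $e$ outside $\Sigma_L$ and satisfies (1.6) on $\bigcup V_k$. Since $u-e\in H^1(\mathbb R^2)$, the functional $T(u,\cdot)$ is continuous on $H^1(\mathbb R^2)$. So $u$ is a channel flow, and $\|\nabla u\|\le\|\nabla a\|+2C$. ∎

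## 3 Vorticity estimates

### 3.1 Preliminaries

In Sections 3 to 5 we assume that Theorem 1.6 fails for some $\delta$. It then fails for all smaller values. With the constants of Lemma A.1, we may thus suppose that

$$
\delta\le\min\{\delta_0(M),\tfrac1{200}\},\qquad C_0\,\delta\max\rho_\pm\le\tfrac12\min\rho_\pm .\tag{3.1}
$$

Constants $C$ may depend on $K$, $\eta$ and $M$.

Each channel flow is $\delta$-uniform above some scale, because $u-e\in L^2$. By assumption, there are channel flows $u_n$ with $\|\nabla u_n\|\le M$ whose smallest such scales $r_n$ tend to infinity. By minimality, uniformity fails on a disc with some centre $z_n$ and radius between $r_n/2$ and $r_n$. This disc need not be near the obstacle. We set

$$
\Psi_n(z)=\frac{\psi_n(z_n+r_nz)-\psi_n(z_n)}{r_n},\qquad v_n=\nabla^\perp\Psi_n,\qquad \omega_n=\Delta\Psi_n,\qquad \nu_n=\frac1{r_n}.
$$

We call $\omega_n$ the vorticity; it is the negative of the usual one. The field $v_n$ is $\delta$-uniform above the scale $1$, and

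$$
\|\nabla v_n\|\le M,\qquad \frac1\pi\int_{B(0,1)}|v_n-e|^2\ge\frac{\delta^2}4 .\tag{3.2}
$$

It solves the equations with viscosity $\nu_n$ in a strip $\{y_n^-<y<y_n^+\}$, outside an obstacle of diameter $O(\nu_n)$. The density is

$$
\rho_n=\eta\big((\Psi_n-\sigma_n^0)/\nu_n\big),\qquad \sigma_n^0=-\psi_n(z_n)/r_n .
$$

On the two walls, $\Psi_n$ takes constant values $\sigma_n^\pm$. Since $v_n-e\in L^2$, the flux through the strip is

$$
\sigma_n^+-\sigma_n^-=y_n^+-y_n^- .\tag{3.3}
$$

We call $S_n=\{\sigma_n^-,\sigma_n^0,\sigma_n^+\}$ the set of *special levels*. Fix $s_1\ge s_0$ such that $|\psi_n|\le s_1$ on $K$ for all $n$. The open set

$$
O_n=\{{\rm dist}(\Psi_n,S_n)>s_1\nu_n\}
$$

meets neither the walls nor the obstacle. In it, $\rho_n$ is locally constant with values $\rho_\pm$. By interior regularity $v_n$ is smooth in $O_n$, and

$$
\nu_n\Delta\omega_n=\rho_n\,v_n\cdot\nabla\omega_n\qquad\text{in }O_n .\tag{3.4}
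$$

Outside the strip this holds trivially.

In the rest of this section, $n$ is so large that $\nu_n\le1$ and $2s_1\nu_n<1$. We omit the index $n$, and no constant depends on it.

### 3.2 Away from the special levels

For $W>2s_1\nu$, choose a smooth function $h:\mathbb R\to[0,1]$ with $|h'|\le C/W$, which vanishes within distance $W/2$ of $S$ and equals $1$ at distance at least $W$ from $S$. Put

$$
g=h(\Psi)^2,\qquad f=g\,\omega .
$$

Both functions are smooth and supported in $O$.

**Lemma 3.1.** *We have $f\in H^1(\mathbb R^2)$, with $\|f\|\le C$ and*

$$
\|\nabla f\|^2+\|\omega\nabla g\|^2\le C(W^{-2}+W^{-4}).\tag{3.5}
$$

*If $W\ge1$ and $r\ge1$, then*

$$
\int_{|x|<r}f^2\le C\,(rW^{-2}+W^{-1}+r^{-2}).\tag{3.6}
$$

*Proof.* Clearly $\|f\|\le\|\omega\|\le\sqrt2M$. Multiply (3.4) by $g^2\omega\varphi$, where $\varphi$ is Lipschitz with compact support. The field $\rho g^2v$ is divergence free by (1.5), so

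$$
\frac12\int\rho f^2\,v\cdot\nabla\varphi=\nu\int\big(|\nabla f|^2-\omega^2|\nabla g|^2\big)\varphi+\nu\int f\,(\nabla f-\omega\nabla g)\cdot\nabla\varphi .\tag{3.7}
$$

First take $\varphi=\chi^2$, where $0\le\chi\le1$, $\chi=1$ on $B(0,R)$ and $|\nabla\chi|\le1/R$. With $F=\chi f$, (3.7) becomes

$$
\|\nabla F\|^2=\int\omega^2|\nabla(g\chi)|^2+\frac1\nu\int\rho fF\,v\cdot\nabla\chi .
$$

Since $|\nabla g|^2\le CW^{-2}g|v|^2$, Lemma A.1(i) gives

$$
\int\omega^2\chi^2|\nabla g|^2\le CW^{-2}\int|\omega|\,|v|^2|F|\le CW^{-2}(1+\|\nabla F\|).\tag{3.8}
$$

The same lemma bounds the convective term, and we obtain

$$
\|\nabla F\|^2\le C\big(W^{-2}+(\nu R)^{-1}\big)(1+\|\nabla F\|)+CR^{-2}.
$$

Letting $R\to\infty$ here and in (3.8) proves (3.5).

All the coefficients of $\varphi$ and $\nabla\varphi$ in (3.7) are now integrable. So (3.7) extends to bounded Lipschitz functions $\varphi$. Let $k=k(x)$ take values in $[0,1]$, equal $1$ on $[-r,r]$, vanish outside $[-2r,2r]$, and satisfy $|k'|\le1/r$. Take $\varphi=r^{-1}\int_{-\infty}^xk^2$, so that $0\le\varphi\le4$. For $W\ge1$, (3.5) and (3.7) give

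$$
\int\rho\,(kf)^2\,v\cdot e\le C(rW^{-2}+W^{-1}).
$$

By Lemma A.1(i), the left-hand side is at least

$$
(\min\rho_\pm)\|kf\|^2-C_0\,\delta\,(\max\rho_\pm)\big(\|kf\|^2+\|\nabla(kf)\|^2\big).
$$

Since $\|\nabla(kf)\|^2\le C(W^{-2}+r^{-2})$, (3.6) follows from (3.1). ∎

### 3.3 The mean velocity

The next estimate ties the scale $1$ to the velocity at infinity. Let $\bar v(r)$ be the mean of $v$ over the circle $|z|=r$.

**Proposition 3.2.** *For all $r\ge1$, $\ |\bar v(r)-e|\le Cr^{-1/6}$.*

*Proof.* Apply Lemma 3.1 with $W=r^{2/3}$. Then $\int_{B(0,r)}f^2\le Cr^{-1/3}$. We have $\omega=f$ except where ${\rm dist}(\Psi,S)<W$. By Lemma A.1(ii), that set has area at most $CrW=Cr^{5/3}$ in $B(0,r)$. The Cauchy–Schwarz inequality gives

$$
\int_{B(0,r)}|\omega|\le Cr^{5/6}.\tag{3.9}
$$

Integrating $\Delta v=\nabla^\perp\omega$ over discs, after mollifying if necessary, yields

$$
|\bar v(R)-\bar v(r)|\le\frac1{2\pi}\int_{r<|z|<R}\frac{|\omega|}{|z|}.
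$$

Summing (3.9) over dyadic annuli bounds the right-hand side by $Cr^{-1/6}$. Finally, $v-e\in L^2$ implies that $\bar v(R)\to e$ along some sequence $R\to\infty$. ∎

## 4 The inviscid limit

We restore the index $n$; from now on, symbols without an index denote limits. After passing to a subsequence:

- $\Psi_n\to\Psi$ locally uniformly, and $\omega_n\rightharpoonup\omega=\Delta\Psi$ in $L^2$;
- $v_n\to v=\nabla^\perp\Psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^q_{\rm loc}$ for all $q<\infty$;
- $y_n^\pm$, $\sigma_n^\pm$ and $\sigma_n^0$ converge in $[-\infty,\infty]$ to $y^\pm$, $\sigma^\pm$ and $\sigma^0$;
- the obstacles either shrink to a point $z_*$ or leave every compact set. In the latter case, references to $z_*$ are to be ignored.

The field $v$ is $\delta$-uniform above the scale $1$ and satisfies (3.2). By compactness of traces it also satisfies Proposition 3.2. We will reach a contradiction by proving that $\omega=0$.

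We have $v=e$ outside $\Sigma=\{y^-<y<y^+\}$, so $\Sigma$ is not empty by (3.2). By Lemma A.1(ii), $\sigma^\pm=\pm\infty$ if $y^\pm=\pm\infty$. If $y^\pm$ is finite, so is $\sigma^\pm$, and

$$
\Psi=\sigma^\pm+y-y^\pm\qquad\text{for }\pm(y-y^\pm)\ge0 .\tag{4.1}
$$

In all cases $\sigma^-<\sigma^+$, by (3.3).

Let $S$ consist of those of $\sigma^-,\sigma^0,\sigma^+$ that are finite, and let $O=\{\Psi\notin S\}$. This open set contains neither $z_*$ nor any point of $\partial\Sigma$. We recall that the gradient of a Sobolev function vanishes almost everywhere on each of its level sets. In particular, $\omega=0$ almost everywhere on $\{\nabla\Psi=0\}$ and on $\mathbb R^2\setminus O$.

### 4.1 Closed streamlines

**Lemma 4.1.** *Let $N$ be a bounded open set with $\overline N\subset\Sigma$, and let $\beta\in C_c^\infty(\mathbb R)$ have support disjoint from $\Psi(\partial N)$. Then for all large $n$,*

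$$
\int_N\beta(\Psi_n)\,\omega_n^2+\beta'(\Psi_n)\,\omega_n|\nabla\Psi_n|^2=0 .\tag{4.2}
$$

*The set $N$ may contain $z_*$.*

*Proof.* For large $n$, $\beta(\Psi_n)$ vanishes near $\partial N$. The field $\xi=1_N\beta(\Psi_n)v_n$ is then in $H^1$, is divergence free, has compact support in the $n$-th strip, and vanishes on the obstacle. So it is an admissible test field.

The convective term is $\frac12\int\rho_n\xi\cdot\nabla|v_n|^2$, which vanishes because $\rho_n\xi$ is divergence free. The viscous term is $\nu_n$ times

$$
\int\nabla v_n:\nabla\xi=\int\omega_n(\partial_y\xi_1-\partial_x\xi_2)=\int_N\omega_n\,\nabla\cdot\big(\beta(\Psi_n)\nabla\Psi_n\big).
$$

This is the left-hand side of (4.2). ∎

**Proposition 4.2.** *The vorticity $\omega$ is constant on each connected component of $O$. It vanishes on every component of infinite area.*

*Proof.* On a compact subset of $O$ we have ${\rm dist}(\Psi_n,S_n)\ge W$ for some $W>0$ and all large $n$. By (3.5), $\omega_n$ is bounded in $H^1_{\rm loc}(O)$. Hence $\omega\in H^1_{\rm loc}(O)$, and $\Psi\in W^{2,q}_{\rm loc}(O)\subset C^1(O)$ for $2<q<\infty$. Moreover, (3.5), Lemma A.1(i) and Fatou's lemma give

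$$
\int_{{\rm dist}(\Psi,S)>W}\omega^2|\nabla\Psi|<\infty\qquad\text{for every }W>0.\tag{4.3}
$$

Passing to the limit in (3.4) gives $v\cdot\nabla\omega=0$ in $O$. Near a point where $\nabla\Psi\ne0$, we can use $\Psi$ and one of $x,y$ as $C^1$ coordinates. In these coordinates $\omega=\Phi(\Psi)$, with $\Phi\in H^1$ a function of one variable. So $\omega$ is continuous near such points and constant along level curves.

We use the Morse–Sard theorem of de Pascale [5] (see also [6]): the critical values of a real function in $W^{2,q}_{\rm loc}$, $q>2$, on an open subset of the plane form a null set. Thus almost every $s\notin S$ is a regular value of $\Psi$. Each component of $\{\Psi=s\}$ is then a $C^1$ curve, either closed or of infinite length.

By (4.3) and the coarea formula, $\omega^2$ is integrable along $\{\Psi=s\}$ for almost every $s$. For these levels, $\omega=0$ on the components of infinite length.

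A closed component lies in $\Sigma$, by (4.1). It has an annular neighbourhood $N\Subset O\cap\Sigma$ foliated by closed level curves $\gamma_t$, $|t-s|<\tau$, in which $\omega=\Phi(\Psi)$. Let $\beta\in C_c^\infty(s-\tau,s+\tau)$. Integrating by parts in (4.2) and letting $n\to\infty$, we find

$$
0=\int_N\beta(\Psi)\nabla\omega\cdot\nabla\Psi=\int_{s-\tau}^{s+\tau}\beta(t)\,\Phi'(t)\Big(\int_{\gamma_t}|\nabla\Psi|\Big)dt .
$$

The inner integral is positive. So $\Phi'=0$, and $\omega$ is constant near the curve.

By the coarea formula, the non-critical points on the excluded levels form a set of zero area. Hence at almost every point of $O$, either $\omega$ vanishes or $\omega$ is constant nearby. It follows that $\nabla\omega=0$ almost everywhere in $O$. The last assertion holds because $\omega\in L^2$. ∎

### 4.2 Bernoulli's law

**Lemma 4.3.** *Suppose that $\sigma^0$ is finite, and put $\rho=\rho_\pm$ where $\pm(\Psi-\sigma^0)>0$. There is a function $p\in W^{1,3/2}_{\rm loc}(\Sigma\setminus\{z_*\})$ with the following property. For every component $U\subset\Sigma$ of $O$ on which $\omega=0$, there is a constant $b(U)$ such that*

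$$
p+\tfrac12\rho|v|^2=b(U)\qquad\text{almost everywhere in }U.
$$

*Proof.* We have $\rho_n\to\rho$ pointwise where $\Psi\ne\sigma^0$, and $v=0$ almost everywhere on $\{\Psi=\sigma^0\}$. So $\rho_nv_n\to\rho v$ in $L^2_{\rm loc}$. The viscous term tends to zero, and de Rham's theorem gives

$$
\nabla p=-\rho\,v\cdot\nabla v\in L^{3/2}_{\rm loc}\qquad\text{in }\Sigma\setminus\{z_*\}.
$$

Now use $v\cdot\nabla v=\frac12\nabla|v|^2-\omega\nabla\Psi$ and the fact that $\rho$ is constant in $U$. ∎

## 5 The special levels

In this section we prove the following proposition, and then finish the proof of Theorem 1.6.

**Proposition 5.1.** *For each $\sigma\in S$, the level set $\Lambda=\{\Psi=\sigma\}$ is the disjoint union of a closed set $Z_\sigma$ and a compact set $Y_\sigma\subset\Sigma$, such that $\omega=0$ almost everywhere in a neighbourhood of $Z_\sigma$.*

We use two consequences of $\nabla v\in L^2$. The quantity $\|\nabla v\|_{L^2(B(z,t))}$ tends to zero as $t\to0$, uniformly in $z$. It also tends to zero as $|z|\to\infty$, for fixed $t$.

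### 5.1 The walls

Assume first that $\sigma\ge\sigma^+$ or $\sigma\le\sigma^-$. By (4.1), $\Lambda\setminus\Sigma$ is a line $\ell=\{y=y_\ell\}$, and $\Psi-\sigma-(y-y_\ell)$ vanishes on one side of it. For $z\in\ell$, the Poincaré and Sobolev inequalities give

$$
\sup_{B(z,2t)}|\Psi-\sigma-(y-y_\ell)|\le Ct\,\|\nabla v\|_{L^2(B(z,2t))}.
$$

Therefore

$$
\tfrac12t\le\pm\big(\Psi(x,y_\ell\pm t)-\sigma\big)\le\tfrac32t\tag{5.1}
$$

holds for all $x$ if $0<t\le t_1$, with $t_1$ small. It also holds for all $0<t\le1$ if $|x|$ is large. By Lemma A.1(ii), $\Lambda$ lies within distance $1$ of $\ell$. So $Y_\sigma=\Lambda\setminus\ell$ is compact.

After decreasing $t_1$, (5.1) shows that the two strips $0<\pm(y-y_\ell)<t_1$ lie in $O$. They have infinite area, so $\omega=0$ on them by Proposition 4.2. We take $Z_\sigma=\ell$.

### 5.2 The interface

The remaining case is $\sigma=\sigma^0\in(\sigma^-,\sigma^+)$. Then $\Lambda\subset\Sigma$. Since $\Lambda$ is not known to be a curve, we apply (1.4) on small circles that cross it.

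Let $m(z,t)$ be the mean of $\nabla\Psi$ over $B(z,t)$, and put $\epsilon_0=1/100$. Choose $t_0\in(0,1)$ so small that, for every $z\in\Lambda$:

- $C_1\|\nabla v\|_{L^2(B(z,2t_0))}\le\epsilon_0$, where $C_1$ is the constant of Lemma A.2;
- $\Psi$ takes no value of $S\setminus\{\sigma\}$ in $B(z,2t_0)$.

The second condition can be met because $\Psi$ is uniformly continuous. It implies $B(z,2t_0)\subset\Sigma$.

For $z\in\Lambda$ and $0<t\le t_0$, we call $(z,t)$ *transversal* if $|m(z,t)|\ge1/4$. In that case put $\hat m=m(z,t)/|m(z,t)|$, and define two caps

$$
D^\pm(z,t)=\{z'\in B(z,t):\ \pm\hat m\cdot(z'-z)\ge t/8\}.
$$

By Lemma A.2(ii), $\pm(\Psi-\sigma)\ge t/32-\epsilon_0t>0$ on $D^\pm(z,t)$. Each cap therefore lies in a single component of $O$. We denote these components by $U^\pm(z,t)$; they are contained in $\Sigma$.

**Step 1: neighbouring discs.** Let $z,z'\in\Lambda$, and suppose that

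$$
z'=z,\quad t'=t/2,\qquad\text{or}\qquad |z'-z|\le t_0/8,\quad t'=t=t_0 .\tag{5.2}
$$

Lemma A.2(i), applied in $B(z,t)$ or in $B(z,2t_0)$ respectively, gives

$$
|m(z',t')-m(z,t)|\le2\epsilon_0 .\tag{5.3}
$$

If both pairs are transversal, then $|\hat m'-\hat m|\le16\epsilon_0$. The point $z'\pm\frac12t'\hat m'$ then belongs to both $D^\pm(z,t)$ and $D^\pm(z',t')$. Hence $U^\pm(z',t')=U^\pm(z,t)$.

**Step 2: the speed on the interface.** Let $(z,t)$ be transversal, and write $U^\pm=U^\pm(z,t)$. Take a circle centred at $z$ as in Lemma A.2(iii), and measure the angle $\theta$ on it from $\hat m$. The two arcs where $|\cos\theta|\ge1/4$ lie in the caps. On the other two arcs, the tangential derivative of $\Psi$ has modulus at least $\frac14|\sin\theta|-\epsilon_0>0$. So the circle meets $\Lambda$ in exactly two points. These divide it into an arc in $U^+$ and an arc in $U^-$.

Suppose in addition that $\omega=0$ on $U^+\cup U^-$. The admissible radii form a set of positive measure. By Fubini's theorem, we can thus choose the circle so that it avoids $z_*$, the trace of $p$ on it is continuous, and the identities of Lemma 4.3 hold on the two arcs. By continuity, both identities hold at the two points of $\Lambda$. Subtracting them, we find that at these points

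$$
|v|^2=\frac{2\,\big(b(U^+)-b(U^-)\big)}{\rho_+-\rho_-}.
$$

This is where the contrast is used. We denote the square root of the right-hand side by $q(U^+,U^-)$. It depends only on the two components. Lemma A.2(iii) now gives

$$
\big|\,|m(z,t)|-q(U^+,U^-)\big|\le\epsilon_0 .\tag{5.4}
$$

We call $z\in\Lambda$ *good* if $(z,t_0)$ is transversal, $\omega=0$ on both components $U^\pm(z,t_0)$, and $q\ge1/2$ for these components.

**Step 3: distant points are good.** By uniformity, $|m(z,1)-(0,1)|\le\delta\le\epsilon_0/2$. Also, $m(z,t_0)-m(z,1)\to0$ as $|z|\to\infty$. So there is an $X>0$ such that

$$
|m(z,t_0)-(0,1)|\le\epsilon_0\qquad\text{for }z\in\Lambda,\ |x|\ge X.
$$

For such $z$ the pair $(z,t_0)$ is transversal, and Lemma A.2(ii) gives

$$
|\Psi(z')-\sigma-(y'-y)|\le2\epsilon_0t_0\qquad\text{for }z'\in B(z,t_0).
$$

Hence $\Psi-\sigma$ changes sign on the segment $x'=x+({\rm sign}\,x)\,t_0/16$, $|y'-y|\le t_0/16$.

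Repeating this, we obtain a sequence in $\Lambda$ that starts at $z$ and goes to infinity in steps of length at most $t_0/8$. By Step 1, all its caps lie in $U^\pm(z,t_0)$. These two components thus have infinite area, and $\omega=0$ on them. By (5.4), $q\ge1-2\epsilon_0$. So $z$ is good.

**Step 4: propagation.** Let $z$ be good, with components $U^\pm$. Suppose that $(z,t)$ is transversal with these same components. Then $|m(z,t)|\ge\frac12-\epsilon_0$ by (5.4). By (5.3), every pair $(z',t')$ as in (5.2) satisfies

$$
|m(z',t')|\ge\tfrac12-3\epsilon_0>\tfrac14 .
$$

It is therefore transversal, and by Step 1 it has the same components. Errors do not accumulate when this is iterated, since (5.4) restores the lower bound each time. We conclude:

(a) every point of $\Lambda$ within distance $t_0/8$ of $z$ is good;

(b) all the pairs $(z,2^{-k}t_0)$, $k\ge0$, are transversal with components $U^\pm$. By Step 2, there are arbitrarily small circles around $z$ contained in $U^+\cup U^-\cup\Lambda$.

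Let $Z_\sigma$ be the set of good points, and let $Y_\sigma=\Lambda\setminus Z_\sigma$. By (a), these sets are at distance at least $t_0/8$ from each other, so both are closed. By Step 3 and Lemma A.1(ii), $Y_\sigma$ is bounded, hence compact.

Finally, let $z''\in O$ be within distance $t_0/16$ of a good point $z$, and let $z'$ be a point of $\Lambda$ nearest to $z''$. Then $|z'-z|\le t_0/8$, so $z'$ is good. The segment from $z''$ to $z'$, without its endpoint $z'$, lies in $O$ and crosses all small circles around $z'$. By (b), $z''$ belongs to one of the components $U^\pm(z',t_0)$, where $\omega=0$. Since $\omega=0$ almost everywhere outside $O$, this completes the proof of Proposition 5.1. ∎

### 5.3 End of the proof of Theorem 1.6

Let $Y=\bigcup_{\sigma\in S}Y_\sigma$ and $Z=\bigcup_{\sigma\in S}Z_\sigma$. Then $Y\subset\Sigma$ is compact, $Z$ is closed, and the two are disjoint. By Propositions 4.2 and 5.1, $\omega$ is locally constant on $\mathbb R^2\setminus Y$. Being square integrable, it has compact support. If $Y$ is empty, then $\omega=0$.

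Otherwise, choose a bounded open set $N\supset Y$ with $\overline N\subset\Sigma\setminus Z$. The compact set $\Psi(\partial N)$ does not meet $S$. So there is a function $\beta\in C_c^\infty(\mathbb R)$ with $0\le\beta\le1$, equal to $1$ near $S$, whose support is disjoint from $\Psi(\partial N)$. The function $\zeta=1_N\beta(\Psi)$ has compact support and equals $1$ near $Y$.

Let $n\to\infty$ in (4.2). We use weak lower semicontinuity in the first term, and strong convergence of $v_n$ in $L^4_{\rm loc}$ in the second. This gives

$$
\int\zeta\,\omega^2+\omega\,\nabla\zeta\cdot\nabla\Psi\le0 .\tag{5.5}
$$

On the other hand, the field $(1-\zeta)\nabla\Psi\in H^1_{\rm loc}$ vanishes near $Y$. Since $\omega$ has compact support and is locally constant outside $Y$,

$$
0=\int\omega\,\nabla\cdot\big((1-\zeta)\nabla\Psi\big)=\int(1-\zeta)\,\omega^2-\omega\,\nabla\zeta\cdot\nabla\Psi .\tag{5.6}
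$$

Adding (5.5) and (5.6) shows that $\omega=0$ in this case too.

Thus $\Psi$ is harmonic in the plane. As $\nabla v\in L^2$, the field $v$ is constant. Proposition 3.2 forces $v=e$, which contradicts (3.2). ∎

## 6 Existence in the exterior domain

*Proof of Theorem 1.4.* Take the channel flows of Proposition 1.5 and let $L\to\infty$. By Lemma 2.1, a subsequence converges to a flow $u$ which is a weak solution in $\Omega$, with $\|\nabla u\|\le M$. The bound of Theorem 1.6 passes to the limit. So for each $\delta>0$, $u$ is $\delta$-uniform above some scale $R\ge2$.

By Poincaré's inequality on $B(z,R)$,

$$
\|u-e\|_{H^1(B(z,2))}\le C\delta+C_R\|\nabla u\|_{L^2(B(z,R))}.
$$

The last term tends to zero as $|z|\to\infty$, and $\delta$ is arbitrary. Hence the left-hand side tends to zero. So does $\|\rho u\cdot\nabla u\|_{L^{3/2}(B(z,2))}$, by Hölder's inequality and the embedding $H^1\subset L^6$.

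The interior estimate for the Stokes system [9, Section IV.4] reads

$$
\|u-e\|_{W^{2,3/2}(B(z,1))}\le C\big(\|\rho u\cdot\nabla u\|_{L^{3/2}(B(z,2))}+\|u-e\|_{H^1(B(z,2))}\big).
$$

Since $W^{2,3/2}$ embeds in $C^0$, we conclude that $u\to e$ uniformly at infinity. The same estimate on smaller discs shows that $u$ is continuous in $\Omega$. If $\eta$ is smooth, the usual bootstrap gives smoothness.

Finally, $\nabla(\psi-y)\to0$ implies $\psi=y+o(|z|)$. Together with (1.2), this proves the statement on the density. ∎

*Proof of Corollary 1.7.* We work in the units of Section 1.1. For all profiles with values in $[1,1+\epsilon]$, the solutions just constructed satisfy $\|\nabla u\|\le M$ with the same $M$. Since $u=0$ on $K$ and $\psi(0)=0$, the Poincaré and Sobolev inequalities give $|\psi|\le c$ on $B(0,R)$, with $c$ independent of the profile. It remains to choose a smooth $\eta$ with values in $[1,1+\epsilon]$, equal to $1$ on $(-\infty,c]$ and to $1+\epsilon$ on $[c+1,\infty)$. ∎

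## Appendix A: Sobolev estimates

**Lemma A.1.** *Let $v=\nabla^\perp\Psi$ be $\delta$-uniform above the scale $1$, with $\delta\le1$ and $\|\nabla v\|\le M$.*

*(i) There are a constant $C=C(M)$ and an absolute constant $C_0$ such that, for all $F\in H^1(\mathbb R^2)$,*

$$
\|(1+|v|^2)F\|\le C\|F\|_{H^1},\qquad \int|v-e|\,F^2\le C_0\,\delta\,\|F\|_{H^1}^2 .
$$

*(ii) The function $\Psi$ is uniformly continuous. There is a $\delta_0(M)>0$ such that, if $\delta\le\delta_0(M)$,*

$$
|\Psi(z')-\Psi(z)-(y'-y)|\le\tfrac12\max\{1,|z'-z|\}\qquad\text{for all }z,z'.\tag{A.1}
$$

*In that case, for $W\ge1$ and all $x,s$, the set $\{y:|\Psi(x,y)-s|\le W\}$ has diameter at most $4W$. Moreover, each level set of $\Psi$ has bounded intersection with every strip $|x|\le X$.*

*Proof.* On each unit square $Q$ we have $\|v-e\|_{L^2(Q)}\le\sqrt\pi\,\delta$, and hence $\|v\|_{L^8(Q)}\le C(M)$. Part (i) follows from Hölder's inequality and $\|F\|_{L^4(Q)}\le C\|F\|_{H^1(Q)}$, after summing over a tiling of the plane.

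On a disc $B$ of radius $r\ge1$, the inequalities of Morrey and Ladyzhenskaya give

$$
\mathop{\rm osc}_B\,(\Psi-y)\le Cr\Big(\frac1{|B|}\int_B|v-e|^4\Big)^{1/4}\le Cr\,\delta^{1/2}(\delta+M)^{1/2}.
$$

This proves (A.1) for small $\delta$. The uniform $L^4$ bound on unit discs also gives uniform continuity. The last two assertions follow from (A.1), by comparing two points of a vertical line, respectively a point of the level set with the origin. ∎

**Lemma A.2.** *Let $B=B(z,t)$, $\Psi\in H^2(B)$ and $\kappa=\|\nabla^2\Psi\|_{L^2(B)}$. Write $m(z',t')$ for the mean of $\nabla\Psi$ over $B(z',t')$. There is an absolute constant $C_1$ such that:*

*(i) $|m(z',t/2)-m(z,t)|\le C_1\kappa$ whenever $B(z',t/2)\subset B$;*

*(ii) $|\Psi(z')-\Psi(z)-m(z,t)\cdot(z'-z)|\le C_1\kappa t$ for all $z'\in B$;*

*(iii) for $t'$ in a subset of $(t/2,t)$ of positive measure, the trace of $\nabla\Psi$ on $\partial B(z,t')$ is continuous, its tangential component is the derivative of $\Psi$ along the circle, and $|\nabla\Psi-m(z,t)|\le C_1\kappa$ on the circle.*

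*Proof.* By scaling we may take $t=1$. Poincaré's inequality gives $\|\nabla\Psi-m(z,1)\|_{H^1(B)}\le C\kappa$. This implies (i), and also (ii) by Morrey's inequality. By Fubini's theorem and Chebyshev's inequality, the $H^1$ norm of $\nabla\Psi-m(z,1)$ on the circle of radius $t'$ is at most $C\kappa$ for a set of radii in $(1/2,1)$ of positive measure. The one-dimensional Sobolev embedding gives (iii). ∎
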